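# The MIT bag operator by penalization: a short proof of self-adjointness, with the large-mass asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the MIT bag Dirac operator is self-adjoint on its $H^1$ domain. We solve the Dirac equation in the whole space with a large mass outside the bag, prove one energy inequality, and take a weak limit. The proof needs no elliptic regularity, extension operator for the adjoint, or boundary integral operator. It also covers non-smooth convex domains. We then give short proofs of the other theorems of Arrizabalaga, Le Treust and Raymond, with a better remainder for large negative mass.

## 1. Results and earlier work

Let $\Omega\subset\mathbb R^3$ be a nonempty bounded open set with boundary $\Gamma$ and outer unit normal $n$. Let $\kappa$ and $K$ be the trace and determinant of $dn$. With $\sigma_j$ the Pauli matrices, put
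$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \gamma_5=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
$$D=-i\alpha\cdot\nabla,\qquad \nu=\alpha\cdot n,\qquad B=-i\beta\nu .$$
The matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian involutions. Hence $B$ is a Hermitian involution and $B\nu=-\nu B$.

Functions are $\mathbb C^4$-valued unless evidently scalar. We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the product and norm of $L^2(X)$, the product being antilinear on the left. For $m\in\mathbb R$, the MIT bag operator is
$$H_m=D+m\beta\qquad\text{on}\qquad V=\{u\in H^1(\Omega): Bu=u\text{ on }\Gamma\}.$$

### The main theorem

**Theorem 1** (cf. [ALR, Theorem 1.5]). *Let $\Gamma$ be of class $C^2$ and let $m\in\mathbb R$.*

*(i) $H_m$ is self-adjoint and has compact resolvent.*

*(ii) Its spectrum is $\{\pm\mu_k(m):k\ge1\}$, where $\mu_1(m)\le\mu_2(m)\le\cdots$ are the eigenvalues of $|H_m|$, counted with multiplicity.*

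*(iii) Every eigenvalue of $H_m$ has even multiplicity.*

*(iv) For $u\in V$,*
$$\|H_mu\|_\Omega^2=\|Du\|_\Omega^2+m\|u\|_\Gamma^2+m^2\|u\|_\Omega^2,\qquad \|Du\|_\Omega^2=\|\nabla u\|_\Omega^2+\frac12\int_\Gamma\kappa|u|^2 .$$

*(v) $\mu_1(m)>0$ for all $m\ge0$, and for all $m<0$ outside a set with no finite accumulation point.*

There is one caveat. The statement in [ALR] takes the $\mu_k(m)$ to be strictly positive for every real $m$. The proof of (ii) given there uses only symmetries, which do not exclude the eigenvalue $0$. Part (v) supplies positivity except possibly for a discrete set of negative masses. I do not decide whether that set is always empty. Apart from this clause, which [ALR] does not prove, Theorem 1 contains their whole theorem.

### Previously known proofs

The substance of Theorem 1 is (i). The known approaches are as follows.

- For smooth boundaries, (i) follows from the general theory of elliptic boundary problems [BLZ, BB].
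- Arrizabalaga, Le Treust and Raymond [ALR] reflect elements of the adjoint's domain across $\Gamma$. They then prove an elliptic estimate and a mollifier commutator estimate for an operator with Lipschitz coefficients.
- Ourmières-Bonafos and Vega [OV] treat $C^2$ boundaries using $H^{-1/2}$ traces, layer potentials and Calderón projectors. This follows the planar proof in [BFSV].
- Benhellal, Körner, Machado and Pankrashkin [BKMP] treat Lipschitz boundaries in all dimensions, extending earlier work in dimensions two and three. They use singular integrals and obtain self-adjointness on a larger domain, contained in $H^{1/2}$.
- Pankrashkin [P] proves (i) for convex domains by approximation, taking the smooth case as known.

### What is new

Berry and Mondragon [BM] observed that the bag condition arises from an infinite exterior mass. This limit is proved in [SV, ALMR, BCLS, MOP, BKMP]. As far as I know, self-adjointness of the limit has always been quoted or proved separately.

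The new point is to reverse the order: *the large exterior mass proves self-adjointness*. The approximating operators are self-adjoint for trivial reasons, and the divergence theorem gives a uniform $H^1$ bound. The adjoint is never examined, so there is no regularity problem to solve. Besides the divergence theorem, we use only Plancherel's theorem, the $H^1$ trace theorem, weak compactness and Rellich's theorem.

Several ingredients have precedents. Identity (4) below is in [SV, MOP]. Uniform bounds of the type (6) appear in the work on the infinite mass limit, for instance in [SV], where they come from tubular coordinates. An exterior Robin inequality related to (3) is the hypothesis for resolvent convergence in [BKMP]. Surjectivity is obtained from a weak limit, with a different approximation, in [P].

### The asymptotic theorems

We also reprove the asymptotic theorems of [ALR]. For these, let $\Gamma$ be of class $C^3$. Put $W=K-\kappa^2/4$. For $|\varepsilon|<1$, let $\lambda_k(\varepsilon)$ be the $k$-th eigenvalue of the form
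$$\ell_\varepsilon(f)=\int_\Gamma\Big((1+\varepsilon)|\nabla_\Gamma f|^2+(W+\varepsilon)|f|^2\Big),\qquad f\in V_\Gamma=\{f\in H^1(\Gamma):Bf=f\}.$$

**Theorem 2.** *There are $C,m_0>0$ such that, for all $m\ge m_0$ and all $k\ge1$,*
$$\min\{\lambda_k(-C/m),\ m^2-Cm\}\ \le\ \mu_k(-m)^2\ \le\ \lambda_k(C/m).$$

If $\mu_k(-m)^2\le(1-\varepsilon_0)m^2$ with $\varepsilon_0>0$ fixed and $m$ large, the minimum must be its first entry. Thus Theorem 2 implies [ALR, Theorem 1.12]. It improves the factors $1\pm Cm^{-1/2}$ in front of the gradient term there to $1\pm Cm^{-1}$.

As in [ALR, HOP, MOP], we flatten a collar and project onto one transverse mode. The paper [MOP] obtains the limit for fixed $k$ in all dimensions, without a rate. Our transverse mode is an explicit exponential, so no Agmon estimates or one-dimensional eigenvalue expansions are needed.

**Theorem 3.** *Let $\Lambda_k$ be the eigenvalues of the Dirichlet Laplacian on $L^2(\Omega;\mathbb C^4)$. For each $k$, as $m\to+\infty$,*
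$$\mu_k(m)=m+\frac{\Lambda_k}{2m}+o(m^{-1}).$$
*If $\Omega$ is connected and $u_1$ is its real normalized scalar Dirichlet ground state, then*
$$\mu_1(m)=m+\frac{\Lambda_1}{2m}-\frac1{4m^2}\int_\Gamma|\partial_nu_1|^2+o(m^{-2}).$$

These are [ALR, Theorems 1.6 and 1.7], with multiplicities counted consistently on both sides. Their Theorem 1.7 prints $1/(2m^2)$, but their own Proposition 3.3 gives $1/(4m^2)$.

## 2. Proof of self-adjointness

Since $m\beta$ is bounded and symmetric, it suffices to treat $m=0$. Let $E=\mathbb R^3\setminus\overline\Omega$. Norms and products without a subscript are taken over $\mathbb R^3$.

**Step 1: the divergence theorem.** For $u,v\in H^1(\Omega)$,
$$(u,Dv)_\Omega-(Du,v)_\Omega=(u,-i\nu v)_\Gamma. \tag{1}$$
For $u,v\in V$ we have $(u,\nu v)_\Gamma=(Bu,\nu Bv)_\Gamma=-(u,\nu v)_\Gamma$. So the densely defined operator $H_0$ is symmetric.

Apply (1) to the pair $(\beta u,u)$, and do the same on $E$, whose outer normal is $-n$. For $u\in H^1(\Omega)$ and $u\in H^1(E)$ respectively, this gives
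$$2\operatorname{Re}(\beta u,Du)_\Omega=(u,Bu)_\Gamma,\qquad 2\operatorname{Re}(\beta u,Du)_E=-(u,Bu)_\Gamma. \tag{2}$$

Extend $n$ to a compactly supported Lipschitz vector field $N$. Dividing by $\max(1,|N|)$, we may assume $|N|\le1$. Since $\|u\|_\Gamma^2=-\int_E\operatorname{div}(|u|^2N)$, we have
$$\|u\|_\Gamma^2\le2\|u\|_E\|\nabla u\|_E+c\|u\|_E^2,\qquad u\in H^1(\mathbb R^3), \tag{3}$$
with $c=\|\operatorname{div}N\|_\infty$.

**Step 2: a uniform estimate.** For $M>0$ let
$$A_M=D+M\mathbf 1_E\,\beta\qquad\text{on }H^1(\mathbb R^3).$$
By the Fourier transform, $D$ is self-adjoint on $H^1(\mathbb R^3)$ and $\|Du\|=\|\nabla u\|$. Hence $A_M$, a bounded symmetric perturbation of $D$, is self-adjoint.

Let $u\in H^1(\mathbb R^3)$. Expand the square, using (2) and $(u,Bu)_\Gamma=\|u\|_\Gamma^2-\frac12\|u-Bu\|_\Gamma^2$:
$$\|A_Mu\|^2=\|\nabla u\|_\Omega^2+\frac M2\|u-Bu\|_\Gamma^2+\Big[\|\nabla u\|_E^2+M^2\|u\|_E^2-M\|u\|_\Gamma^2\Big]. \tag{4}$$
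By (3), the bracket is at least
$$(\|\nabla u\|_E-M\|u\|_E)^2-cM\|u\|_E^2\ \ge\ -cM\|u\|_E^2.$$
Adding the two identities in (2) gives $\operatorname{Re}(\beta u,Du)=0$, so
$$M\|u\|_E^2=\operatorname{Re}(\beta u,A_Mu)\le\|u\|\,\|A_Mu\|. \tag{5}$$
Therefore
$$\boxed{\ \|\nabla u\|_\Omega^2+\frac M2\|u-Bu\|_\Gamma^2\le\|A_Mu\|^2+c\,\|u\|\,\|A_Mu\|.\ } \tag{6}$$

**Step 3: the limit.** Fix a sign and $f\in L^2(\Omega)$, extended by zero. Put $u_M=(A_M\pm i)^{-1}f$. Then $\|A_Mu_M\|^2+\|u_M\|^2=\|f\|^2$, and (6) gives
$$\|u_M\|_{H^1(\Omega)}^2+\frac M2\|u_M-Bu_M\|_\Gamma^2\le\Big(1+\frac c2\Big)\|f\|^2. \tag{7}$$
Along a sequence $M\to\infty$, the restrictions $u_M|_\Omega$ converge weakly in $H^1(\Omega)$ to some $u$. The trace map is bounded, hence weakly continuous, so (7) forces $u=Bu$ on $\Gamma$. In $\Omega$ we have $(D\pm i)u_M=f$ for every $M$, hence $(D\pm i)u=f$.

Thus both operators $H_0\pm i$ are onto, and the symmetric operator $H_0$ is self-adjoint. By (7), $(H_0\pm i)^{-1}$ is bounded from $L^2(\Omega)$ to $H^1(\Omega)$. It is therefore compact on $L^2(\Omega)$ by Rellich's theorem. This proves (i). ∎

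**Remark (non-smooth domains).** The proof works in every dimension, for every bounded Lipschitz set satisfying (3). This includes $C^{1,1}$ domains, by the same choice of $N$.

It also includes convex domains, with $c=0$. Indeed, let $u\in C_c^\infty(\mathbb R^3)$, $g=|u|^2$ and $\tau>0$. The nearest-point projection onto $\overline\Omega$ is 1-Lipschitz. Following outward normal rays shows that the image of $E\cap\{g=\tau\}$ contains $\Gamma\cap\{g>\tau\}$. Compare areas and integrate in $\tau$. The coarea formula gives $\int_\Gamma g\le\int_E|\nabla g|$, and (3) follows by density. This recovers [P, Theorem 1] without passing through smooth domains.

## 3. The rest of Theorem 1

The symmetries and the boundary algebra in this section are the standard ones, as in [ALR].

**Parts (ii) and (iii).** The unitary matrix $\beta\gamma_5$ anticommutes with $\beta$ and with each $\alpha_j$. It therefore commutes with $B$, preserves $V$, and anticommutes with $H_m$. This gives (ii).

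The antiunitary map $Ju=\operatorname{diag}(\sigma_2,\sigma_2)\bar u$ commutes with $\beta$ and with each $i\alpha_j$, hence with $B$ and $H_m$. Since $J^2=-1$, the bilinear form $(Ju,v)_\Omega$ is skew-symmetric and nondegenerate on each eigenspace. This gives (iii).

**Part (iv).** The first identity follows by expanding the square and using (2). For the second, consider the bounded Hermitian form on $H^1(\Omega)$
$$b(u,v)=(Du,Dv)_\Omega-(\nabla u,\nabla v)_\Omega=\sum_{j\ne k}(\partial_ju,\alpha_j\alpha_k\partial_kv)_\Omega .$$
Since $\sum_{j\ne k}\alpha_j\alpha_k\partial_j\partial_k=0$, integration by parts gives
$$b(u,v)=(u,Tv)_\Gamma,\qquad T=\nu\,\alpha\cdot\nabla-\partial_n=\nu\sum_{a=1,2}(\alpha\cdot e_a)\partial_{e_a},$$
where $e_1,e_2$ is any orthonormal tangent basis. This holds for smooth $v$, and by mollification for $v\in C^1(\mathbb R^3)$. By density, $b$ vanishes whenever one of its arguments has zero trace.

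At a point of $\Gamma$, choose principal directions $e_a$ with curvatures $\kappa_a$. Then $\partial_{e_a}B=-i\kappa_a\beta\,\alpha\cdot e_a$, so $\nu(\alpha\cdot e_a)\partial_{e_a}B=\kappa_aB$. Also, $B$ commutes with $\alpha\cdot e_a$ and anticommutes with $\nu$. The product rule gives
$$TB+BT=\kappa B.$$
Extend $B$ to a $C^1$ matrix function on $\mathbb R^3$. Then
$$b(u,Bu)+b(Bu,u)=(u,\kappa Bu)_\Gamma$$
for smooth $u$, and by continuity for all $u\in H^1(\Omega)$. If $u\in V$, then $Bu-u$ has zero trace, and this identity becomes $2b(u,u)=\int_\Gamma\kappa|u|^2$.

**Part (v).** Suppose $H_mu=0$ with $m\ge0$. By (2),
$$0=2\operatorname{Re}(\beta u,H_mu)_\Omega=\|u\|_\Gamma^2+2m\|u\|_\Omega^2.$$
So $u$ has zero trace. Then (iv) gives $\nabla u=0$, and hence $u=0$.

In particular $H_0^{-1}$ exists and is compact. For $m<0$, the operator $H_m=(1+m\beta H_0^{-1})H_0$ has a kernel only if $-1/m$ is an eigenvalue of the compact operator $\beta H_0^{-1}$. Such $m$ have no finite accumulation point. ∎

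## 4. Proof of Theorem 2

By Theorem 1, the numbers $\mu_k(-m)^2$ are the min–max values on $V$ of
$$q(u)=\|\nabla u\|_\Omega^2+m^2\|u\|_\Omega^2+\int_\Gamma\Big(\frac\kappa2-m\Big)|u|^2 .$$
Below, $m$ is large and all constants depend only on $\Omega$.

### Flattening the collar

Use coordinates $x=s-tn(s)$, with $s\in\Gamma$ and $0<t<\delta_0$ for a small $\delta_0$. The volume element is $w^2\,ds\,dt$, where $w=(1-t\kappa+t^2K)^{1/2}$. Primes denote $t$-derivatives. At $t=0$ we have
$$w=1,\qquad w'=-\kappa/2,\qquad w''=W.$$

For $u\in V$ supported in $\{t<\delta_0\}$, put $\varphi=wu$ and extend it by zero to $Z=\Gamma\times(0,\infty)$. Then $\|\varphi\|_Z=\|u\|_\Omega$, and
$$w^2|\nabla u|^2=|\varphi'|^2+\frac{w''}{w}|\varphi|^2-\Big(\frac{w'}w|\varphi|^2\Big)'+\big|(1-t\,dn)^{-1}(\nabla_\Gamma\varphi-\varphi\nabla_\Gamma\log w)\big|^2 .$$
On integration, the third term cancels the boundary term $\frac12\int_\Gamma\kappa|u|^2$ of $q$. Moreover $w''/w=W+O(t)$ and $\nabla_\Gamma\log w=O(t)$. Hence
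$$|q(u)-Q(\varphi)|\le C_0\int_Zt\big(|\nabla_\Gamma\varphi|^2+|\varphi|^2\big), \tag{8}$$
where
$$Q(\varphi)=\int_Z\Big(|\varphi'+m\varphi|^2+|\nabla_\Gamma\varphi|^2+W|\varphi|^2\Big).$$

Fix $\delta\in(0,\delta_0)$ with $2C_0\delta\le1$. Fix smooth real functions $\chi(t),\eta(t)$ with $\chi^2+\eta^2=1$, such that $\chi=1$ near $0$ and $\eta=1$ for $t\ge\delta$. Extend them to the rest of $\Omega$ by $0$ and $1$ respectively. Finally let $\omega(t)=\sqrt{2m}\,e^{-mt}$, so that
$$\omega'+m\omega=0,\qquad\int_0^\infty\omega^2\,dt=1,\qquad\int_0^\infty t\,\omega^2\,dt=\frac1{2m}.$$

### Upper bound

For $f\in V_\Gamma$, take $\varphi=f\chi\omega/\|\chi\omega\|_{(0,\infty)}$. Then $u=\varphi/w$ lies in $V$ and $\|u\|_\Omega=\|f\|_\Gamma$. The function $(\partial_t+m)(\chi\omega)=\chi'\omega$ is exponentially small in $m$, and $\|\chi\omega\|_{(0,\infty)}\to1$. So (8) gives $q(u)\le\ell_{C/m}(f)$. The min–max principle yields the upper bound.

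### Lower bound

Let $u\in V$ and $\varphi=w\chi u$. The product rule gives the localization formula
$$q(u)=q(\chi u)+q(\eta u)-\int_\Omega(\chi'^2+\eta'^2)\big(|\chi u|^2+|\eta u|^2\big).$$
Here $\chi'^2+\eta'^2\le C\min(t,1)$ and $q(\eta u)\ge m^2\|\eta u\|_\Omega^2$. By (8),
$$q(u)\ge Q(\varphi)-R+(m^2-C)\|\eta u\|_\Omega^2,\qquad R=\int_Zt\big(C_0|\nabla_\Gamma\varphi|^2+C|\varphi|^2\big). \tag{9}$$

Let $P=(1+B)/2$, an orthogonal projection, and define
$$f=P\int_0^\infty\omega\varphi\,dt\in V_\Gamma,\qquad r=\varphi-f\omega,\qquad g=\int_0^\infty\omega r\,dt .$$
Then $Pg=0$ and $\|g\|_\Gamma\le\|r\|_Z$. Since $f(s)\perp g(s)$,
$$\int_0^\infty|\varphi|^2dt=|f|^2+\int_0^\infty|r|^2dt\qquad\text{a.e. on }\Gamma. \tag{10}$$
We estimate the terms in (9) one at a time.

*Normal term.* Integration by parts gives $\int_0^\infty\omega r'\,dt=mg-\sqrt{2m}\,r(\cdot,0)$. Apply $P$, which kills $g$ and, by the boundary condition, fixes $r(\cdot,0)$. Cauchy–Schwarz gives $2m\|r(\cdot,0)\|_\Gamma^2\le\|r'\|_Z^2$. Since $\varphi'+m\varphi=r'+mr$,
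$$\|\varphi'+m\varphi\|_Z^2=\|r'\|_Z^2+m^2\|r\|_Z^2-m\|r(\cdot,0)\|_\Gamma^2\ge m^2\|r\|_Z^2 .$$

*Tangential term.* We have
$$\|\nabla_\Gamma\varphi\|_Z^2=\|\nabla_\Gamma f\|_\Gamma^2+\|\nabla_\Gamma r\|_Z^2+2\operatorname{Re}(\nabla_\Gamma f,\nabla_\Gamma g)_\Gamma .$$
Differentiating $f=Pf$ and $Pg=0$ gives $\nabla_\Gamma f=(\nabla_\Gamma P)f+P\nabla_\Gamma f$ and $P\nabla_\Gamma g=-(\nabla_\Gamma P)g$. After one integration by parts on $\Gamma$,
$$(\nabla_\Gamma f,\nabla_\Gamma g)_\Gamma=-\big(\operatorname{div}_\Gamma((\nabla_\Gamma P)f),g\big)_\Gamma-\big(\nabla_\Gamma f,(\nabla_\Gamma P)g\big)_\Gamma .$$
The cross term is therefore bounded in modulus by
$$C\|f\|_{H^1(\Gamma)}\|r\|_Z\le m^{-1}\|f\|_{H^1(\Gamma)}^2+C^2m\|r\|_Z^2.$$

*Potential term.* By (10), $\int_ZW|\varphi|^2\ge\int_\Gamma W|f|^2-C\|r\|_Z^2$.

*Error term.* The integrand of $R$ vanishes for $t\ge\delta$. For $t<\delta$, insert $\varphi=f\omega+r$ and use $|a+b|^2\le2|a|^2+2|b|^2$. Since $2C_0\delta\le1$,
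$$R\le\frac Cm\|f\|_{H^1(\Gamma)}^2+\|\nabla_\Gamma r\|_Z^2+C\|r\|_Z^2 .$$

Insert these four estimates into (9). The terms $\|\nabla_\Gamma r\|_Z^2$ cancel, leaving
$$q(u)\ge\ell_{-C/m}(f)+(m^2-Cm)\big(\|r\|_Z^2+\|\eta u\|_\Omega^2\big).$$
By (10), $\|u\|_\Omega^2=\|f\|_\Gamma^2+\|r\|_Z^2+\|\eta u\|_\Omega^2$. Now require $f$ to be orthogonal to the first $k-1$ eigenfunctions of $\ell_{-C/m}$. This imposes at most $k-1$ linear conditions on $u$, and under them
$$q(u)\ge\min\{\lambda_k(-C/m),\,m^2-Cm\}\,\|u\|_\Omega^2 .$$
The max–min principle completes the proof. ∎

For fixed $k$ we have $\lambda_k(\varepsilon)=\lambda_k(0)+O(\varepsilon)$. Hence $\mu_k(-m)^2=\lambda_k(0)+O(1/m)$, and in particular $\ell_0\ge0$. This gives [ALR, Proposition 1.11 and Corollary 1.14].

## 5. Proof of Theorem 3

By Theorem 1, the numbers $L_k(m)=\mu_k(m)^2-m^2$ are the eigenvalues of the form
$$p_m(u,v)=(\nabla u,\nabla v)_\Omega+\big(u,(m+\kappa/2)v\big)_\Gamma\qquad\text{on }V.$$
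They are nondecreasing in $m$, and $L_k(m)\le\Lambda_k$ because $H^1_0(\Omega)\subset V$.

We first use the usual compactness argument, as in [ALR]. As $m\to\infty$, the first $k$ orthonormal eigenfunctions stay bounded in $H^1(\Omega)$, and their traces tend to $0$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to an orthonormal family in $H^1_0(\Omega)$. On its span, $\|\nabla u\|_\Omega^2\le\lim_mL_k(m)\,\|u\|_\Omega^2$. Hence $L_k(m)\to\Lambda_k$, which gives the first expansion.

Now let $\Omega$ be connected, and let $\psi_m$ be a normalized first eigenfunction of $p_m$. Every sequence $m\to\infty$ has a subsequence along which $\psi_m$ converges in the above sense to $\psi=u_1z$, for some unit vector $z\in\mathbb C^4$. Dirichlet eigenfunctions lie in $H^2(\Omega)$, so
$$(\nabla v,\nabla\psi)_\Omega-\Lambda_1(v,\psi)_\Omega=(v,\partial_n\psi)_\Gamma,\qquad v\in H^1(\Omega). \tag{11}$$
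Choose $\phi\in V$ with trace $P\partial_n\psi\in H^{1/2}(\Gamma)$. Test the equation $p_m(v,\psi_m)=L_1(m)(v,\psi_m)_\Omega$ first with $v=\psi$, then with $v=\phi$. Using (11) and $P\psi_m=\psi_m$ on $\Gamma$, we get
$$(L_1(m)-\Lambda_1)(\psi,\psi_m)_\Omega=(\partial_n\psi,\psi_m)_\Gamma=(\phi,\psi_m)_\Gamma,$$
$$m(\phi,\psi_m)_\Gamma\longrightarrow\Lambda_1(\phi,\psi)_\Omega-(\nabla\phi,\nabla\psi)_\Omega=-\|P\partial_n\psi\|_\Gamma^2 .$$
Therefore
$$m(L_1(m)-\Lambda_1)\longrightarrow-\frac12\int_\Gamma|\partial_nu_1|^2\big(1+z^*Bz\big).$$

The Rellich field $2(\partial_ju_1)\nabla u_1-(|\nabla u_1|^2-\Lambda_1u_1^2)\nabla x_j$ is divergence-free and has normal component $n_j|\partial_nu_1|^2$. So $\int_\Gamma|\partial_nu_1|^2n=0$. Since $B$ is linear in $n$, the term $z^*Bz$ contributes nothing, and the limit does not depend on the subsequence. Expanding $\mu_1(m)=(m^2+L_1(m))^{1/2}$ completes the proof. ∎
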